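\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal H\"older regularity for $(n-1,n-1)$ forms]{Optimal H\"older regularity for Monge-Amp\`ere equations of $(n-1,n-1)$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact Hermitian manifold of dimension $n\ge 3$, and the related equation for Gauduchon metrics, for every nonzero density $f\ge0$ in $L^p$, $p>1$. The solutions are of class $C^\beta$ for all $\beta<\min\{2-\frac2p,\,2-\frac2n-\frac2{np}\}$, and of class $C^{1,1-2/n}$ if $f$ is bounded. None of these exponents can be increased. The normalizing constant is unique, but the solution need not be.
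\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold $(M,\omega)$, Yau's theorem \cite{Ya} provides a smooth solution of
$$(\omega+\ddbar u)^n=e^bf\,\omega^n,\qquad \omega+\ddbar u>0,$$
for each smooth $f>0$ and a suitable constant $b$. Many applications involve densities which vanish or are unbounded, and Ko{\l}odziej \cite{K1,K2} showed that $0\le f\in L^p$ with $p>1$ is enough for a H\"older continuous solution. On Hermitian manifolds, smooth solutions were obtained by Tosatti-Weinkove \cite{TW1}, and continuous solutions for $L^p$ densities by Ko{\l}odziej-Nguyen \cite{KN}. In this paper we develop an $L^p$ theory, with the best possible H\"older exponents, for the analogous equations of $(n-1,n-1)$ forms.

Let $M$ be a compact connected complex manifold of dimension $n\ge3$, with Hermitian metrics $\omega_0$, $\omega$ and a smooth $(n-2,n-1)$ form $\Theta$. For a real function $u$ put
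$$\Phi_u=\omega_0^{n-1}+\ddbar u\wedge\omega^{n-2}+\mathrm{Re}(\de u\wedge\Theta),\qquad D(u)=\frac{\det\Phi_u}{\det(\omega^{n-1})}.$$
We call $u$ \emph{admissible} if it is smooth and $\Phi_u>0$. The equation is
\begin{equation}\label{ma}
D(u)=e^bf,\qquad \Phi_u\ge0,\qquad \sup_Mu=0,
\end{equation}
and there are two cases of geometric interest.
\begin{itemize}
\item[(I)] $\Theta=0$. This is the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions, which goes back to Fu-Wang-Wu \cite{FWW}.
\item[(II)] $\omega$ is Gauduchon and $\Theta=\sqrt{-1}\,\db(\omega^{n-2})$. This equation, from \cite{Po,TW3}, prescribes the volume form of a Gauduchon metric.
\end{itemize}
For each smooth $f>0$, there is a unique pair $(u,b)$ solving \eqref{ma} with $u$ admissible. In case (I) this is the main theorem of Tosatti-Weinkove \cite{TW3}, proved in \cite{TW2} for $\omega$ K\"ahler. In case (II) it is due to Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}.

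We remove both the smoothness and the positivity of $f$. Fix $1<p\le\infty$. In the spirit of Trudinger \cite{Tr}, we call $(u,b)$ a \emph{weak solution} of \eqref{ma} if $u$ is a uniform limit of admissible functions $u_j$ with $\sup_Mu_j=0$, such that $D(u_j)$ is bounded in $L^p$ and tends to $e^bf$ in $L^1$. We write $C^\beta$ for $C^{0,\beta}$ if $0<\beta\le1$ and for $C^{1,\beta-1}$ if $1<\beta<2$. Set
$$\beta_p=\min\left\{2-\frac2p,\ 2-\frac2n-\frac2{np}\right\}.$$
The first entry is the smaller one for $p<n-1$, and the second for $p>n-1$.

\begin{theorem}\label{main}
In either case (I) or (II), let $0\le f\in L^p(M)$ with $1<p\le\infty$ and $\int_Mf\omega^n>0$. Then there is a unique constant $b$ for which \eqref{ma} has a weak solution. Every weak solution $u$ lies in $C^\beta(M)$ for all $\beta<\beta_p$, and in $C^{1,1-2/n}(M)$ if $p=\infty$. If $f$ is smooth and positive, the smooth solution is the only weak solution.
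\end{theorem}

The theorem rests on the following \emph{a priori} estimate, which holds for any $\Theta$.

\begin{theorem}\label{holder}
Let $1<p\le\infty$ and $0<\beta<\beta_p$, or let $p=\infty$ and $\beta=2-2/n$. If $u$ is admissible, $\sup_Mu=0$ and $\|D(u)\|_{L^p}\le K$, then
$$\|u\|_{C^\beta(M)}\le C,$$
where $C$ depends only on $M,\omega,\omega_0,\Theta,p,\beta$ and $K$.
\end{theorem}

In particular, an $L^p$ bound on the density with $p>2$ gives a gradient estimate, in every dimension $n\geq 3$. The gradient estimates of \cite{TW2,TW3,Sz,STW} use two derivatives of the density. Guo-Song \cite{GS} recently reduced this to a Lipschitz bound for $f^{1/n}$, for a class of equations containing (I); see \cite{Gr} for integral bounds on the first derivatives on K\"ahler manifolds. Without derivatives of $f$, Guo-Phong \cite[Section 9]{GP} proved an $L^\infty$ estimate, and Cheng-Xu \cite{CX} constructed viscosity solutions of equations such as (I) for positive continuous $f$. We know of no earlier H\"older estimate for \eqref{ma} with $L^p$ density.

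The closest result concerns a different equation. Jin-Liu-Zhang \cite{JLZ} found the optimal exponent $\min\{2-\frac{2n}{kp},\frac2k(1-\frac1p)\}$ for the complex $k$-Hessian equation on K\"ahler manifolds, with a logarithmic loss where the two entries agree. That exponent never exceeds one. Here the exponent does exceed one, $\omega$ has torsion, and the equation has a gradient term and is not in divergence form.

Let us indicate the idea of the proof. We apply the maximum principle to the difference between $u$ and a Gaussian average of $u$, \emph{with the covariance of the Gaussian as an additional variable}. In the difficult case, a blow-up shows that near the maximum $u$ is almost a function of one complex variable. We then differentiate along complex lines on which the covariance moves together with the point. One part of this motion cancels the first derivatives of $\omega$, and another cancels the gradient of the weight in the test function (see \eqref{Ri} below).

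Several ingredients are borrowed. Comparing a solution with its translates or averages goes back to \cite{BT,De}; recent versions are in \cite{HS} and in \cite{Gr}, which combines heat regularization with auxiliary Monge-Amp\`ere equations. Our use of an auxiliary equation follows \cite{CC,GPT,GL}. Blow-up arguments for equations of this kind are due to Dinew-Ko{\l}odziej \cite{DK}, and our division into two cases resembles the one in \cite{HMW,TW3}.

Case (II) gives a Calabi-Yau theorem for Gauduchon metrics with rough volume forms.

\begin{corollary}\label{cor}
In case (II), let $\omega_0$ be Gauduchon, and let $0\le\varphi\in L^s(M)$ with $n-1<s\le\infty$ and $\int_M\varphi\,\omega^n>0$. Then there is a unique constant $b'$ for which
$$\omega_u^n=e^{b'}\varphi\,\omega^n,\qquad \omega_u^{n-1}=\Phi_u,$$
has a weak solution. The current $\Phi_u$ is positive and $\de\db$-closed. Its potential $u$ lies in $C^\beta$ for all $\beta<\beta_{s/(n-1)}$, and in $C^{1,1-2/n}$ if $s=\infty$.
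\end{corollary}

Finally, the exponents are optimal, and the uniqueness of $u$ in \cite{TW3} does not extend to the densities of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\Theta=0$.
\begin{enumerate}
\item[(i)] For every $1<p\le\infty$ and $\beta_p<\beta<2$, there is a density $f\in L^p$ on a flat torus for which \eqref{ma} has exactly one weak solution, and this solution is not in $C^\beta$.
\item[(ii)] On the same torus, the estimate of Theorem \ref{holder} fails for $p=n-1$ and $\beta=\beta_{n-1}$.
\item[(iii)] On $\mathbb{P}^n$ there are Hermitian metrics $\omega,\omega_0$ and a smooth $f\ge0$, positive almost everywhere, for which \eqref{ma} has two distinct smooth weak solutions.
\end{enumerate}
\end{theorem}

Thus the estimate with $\beta=\beta_p$ holds for $p=\infty$ and fails for $p=n-1$. We have not been able to decide this borderline case for the other values of $p$.

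Section \ref{zero} contains the auxiliary function and the zero order estimate. Theorem \ref{holder} is proved in Section \ref{sectionholder}, Theorem \ref{main} and Corollary \ref{cor} in Section \ref{proofs}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Zero order estimate}\label{zero}

We begin with notation. Write $\omega=\sqrt{-1}g_{i\ov j}dz^i\wedge d\ov z^j$, and let $\de\db u$ denote the Hermitian tensor $(u_{i\ov j})$. Traces and determinants of Hermitian tensors are taken with respect to $g$ unless indicated. As in \cite[Sections 2 and 5]{TW3}, the $(1,1)$ form $\frac1{(n-1)!}*\Phi_u$ corresponds to the tensor
$$\tg[u]=h+P(\de\db u)+Z(du),\qquad P(X)=\frac1{n-1}\big((\tr X)g-X\big),$$
where $h$ is a Hermitian metric and $Z$ is a smooth real-linear bundle map. We have $\Phi_u>0$ if and only if $\tg[u]>0$, and $D(u)=\det\tg[u]$.

The map $P$ is invertible and preserves traces and inequalities. Moreover $\det P(\alpha)\ge\det\alpha$ for $\alpha\ge0$, by the arithmetic-geometric mean inequality. We will often use that $u\mapsto\tg[u]$ is affine, and that $\tg[u]\ge\tg[v]$ at a local minimum of $u-v$.

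For a unit $(1,0)$ vector $\nu$ we have
\begin{equation}\label{normal}
\tg[u](\nu,\ov\nu)=h(\nu,\ov\nu)+\frac1{n-1}\tr\big(\de\db u|_{\nu^\perp}\big)+du(Y_\nu),
\end{equation}
where the real vector $Y_\nu$ depends smoothly on the complex hyperplane $\nu^\perp$. This vector is \emph{tangent} to $\nu^\perp$. Indeed, in coordinates which are unitary at the point, with $\nu=\de/\de z^1$, the left side is a constant multiple of $\Phi_u\wedge\sqrt{-1}dz^1\wedge d\ov z^1/\omega^n$, and $\de u\wedge dz^1$ does not involve $u_1$.

We use the following known result. If $G\ge1$ is smooth and $s>1$, then there are a smooth function $\phi$ and a constant $c_G$ with
$$(\omega+\ddbar\phi)^n=c_GG\,\omega^n,\qquad\omega+\ddbar\phi>0,\qquad\sup_M\phi=0,$$
by \cite{TW1}. Furthermore $\phi\ge-C$ and $c_G\ge C^{-1}$, where $C$ depends only on $(M,\omega)$, $s$ and an upper bound for $\|G\|_{L^s}$, by \cite{KN} (see also \cite[Lemma 2.5]{GS}).

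\begin{lemma}\label{aux}
For $G$ as above, there are a smooth function $\zeta$ with $0\le\zeta\le1$ and a Hermitian metric $\alpha$ such that
$$\zeta_{i\ov j}\ge5\zeta_i\zeta_{\ov j}+\alpha_{i\ov j}-g_{i\ov j},\qquad\tg[\zeta]\ge P(\alpha),\qquad\det\alpha\ge cG.$$
Here $c>0$ depends only on the background data, $s$ and an upper bound for $\|G\|_{L^s}$.
\end{lemma}

\begin{proof}
Put $\zeta=\ve_0e^\phi$ with $0<\ve_0\le1/5$, and $\alpha=\zeta(g+\de\db\phi)$. Then
$$\zeta_{i\ov j}=\zeta^{-1}\zeta_i\zeta_{\ov j}+\alpha_{i\ov j}-\zeta g_{i\ov j},$$
so the first and third inequalities are clear. If $t$ is the norm of $\de\zeta|_{\nu^\perp}$, then \eqref{normal} gives
$$\big(\tg[\zeta]-P(\alpha)\big)(\nu,\ov\nu)\ge h(\nu,\ov\nu)-\ve_0+\frac{t^2}{(n-1)\ve_0}-Ct.$$
This is nonnegative if $\ve_0$ is small in terms of the background data.
\end{proof}

The next estimate is essentially known \cite{GP}, and we include a short proof.

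\begin{theorem}\label{linfty}
Under the hypotheses of Theorem \ref{holder}, $\|u\|_{L^\infty}\le C_0$ for a constant $C_0$ depending only on the background data, $p$ and $K$.
\end{theorem}

\begin{proof}
The operator $Lu=\tr(\tg[u]-h)$ is elliptic with smooth coefficients and no zero order term, and $Lu\ge-\tr h$. Since $\sup_Mu=0$, the weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, gives
\begin{equation}\label{l1}
\|u\|_{L^1}\le C,
\end{equation}
with $C$ independent of $K$. Put $f=D(u)$, fix $1<s<p$ and let $\ve=1/s-1/p$. By H\"older's inequality $G=(1+f)(1-u)^\ve$ is bounded in $L^s$. Take $\zeta$ from Lemma \ref{aux}. At a minimum point $x$ of $u-\zeta$ we have $\tg[u]\ge P(\alpha)$, and so $f\ge c(1+f)(1-u)^\ve$. Hence $u(x)\ge-C$, and $u\ge u(x)-1$ on $M$.
\end{proof}

\section{H\"older estimate}\label{sectionholder}

In this section we prove Theorem \ref{holder}. Increasing $\beta$ slightly if necessary, we assume $\beta\ne1$, and we put $\beta'=\min(\beta,1)$. Write $f=D(u)$ and $\tg=\tg[u]$. The letters $C,c$ denote positive constants with the dependence allowed in the theorem.

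If $p<\infty$, fix $1<q<p$ with $\beta\le\beta_q$, and let $\zeta,\alpha$ be given by Lemma \ref{aux} for $G=(1+f)^q$ and $s=p/q$. If $p=\infty$, take $G=1$. The first lemma is the source of the exponent $\beta_p$.

\begin{lemma}\label{algebra}
Let $\sigma_1,\dots,\sigma_n$ be the diagonal entries of $P(\alpha)$ in any unitary frame at a point of $M$. Then for $0<r\le1$,
$$\Pi:=(1+\sigma_1)\prod_{j=2}^n(r^{-2}+\sigma_j)\ge c(1+f)r^{-n\beta}.$$
\end{lemma}

\begin{proof}
Since $\sigma_j$ is the mean of the $\alpha_{i\ov i}$ with $i\ne j$, Hadamard's inequality gives $\det\alpha\le\prod_j\sigma_j$ and $\det\alpha\le\alpha_{1\ov1}\sigma_1^{n-1}$. Also $\Pi\ge c\sigma_1(r^{-2}+\alpha_{1\ov1})^{n-1}$. Therefore
$$\Pi\ge\det\alpha,\qquad\Pi\ge c(\det\alpha)^{\frac1{n-1}}r^{-2(n-1)+\frac2{n-1}},\qquad\Pi\ge r^{-2(n-1)}.$$
These are the inequalities $\Pi\ge c(\det\alpha)^{1/t}r^{-n\beta_t}$ for $t=1$, $n-1$ and $\infty$. Between these values $\beta_t$ is affine in $1/t$, so taking geometric means gives the inequality for all $t\in[1,\infty]$. Apply it with $t=q$ if $p<\infty$, and with $t=\infty$ otherwise.
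\end{proof}

For $S\in GL(n,\mathbb{C})$, let $\gamma_S$ be the image under $\xi\mapsto S\xi$ of the probability measure on $\mathbb{C}^n$ with density proportional to $e^{-|\xi|^2}$. Write $z=(z^1,z')$, $\Delta_0=\sum_{i\ge1}\de_i\de_{\ov i}$ and $\Delta'=\sum_{i\ge2}\de_i\de_{\ov i}$. The heat operator $T_t=e^{t\Delta_0}$ is convolution with $\gamma_{\sqrt tI}$. Let $P_0$ be the map $P$ of the Euclidean metric. Part (b) of the next lemma is a version of the Liouville theorem of \cite{TW2}.

\begin{lemma}\label{entire}
Let $U$ be continuous on $\mathbb{C}^n$, with $U=O(1+|z|^\beta)$ and $P_0(\de\db U)\ge0$ in the sense of distributions.
\begin{enumerate}
\item[(a)] If $\int\Delta'U\,d\gamma_S=0$ for some $S$, then $U$ is the sum of a subharmonic function of $z^1$ and a real-linear function.
\item[(b)] Suppose that $U$ is bounded and uniformly continuous, and that for $\varphi\in C^2$ the function $U-\varphi$ never has a local minimum at a point where $P_0(\de\db\varphi)>0$. Then $U$ is constant.
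\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\Delta'U=(n-1)P_0(\de\db U)_{1\ov1}$ is nonnegative, so it vanishes. Each function $U(z^1,\cdot)$ is then harmonic with subquadratic growth. Hence
$$U=U_1(z^1)+2\,\mathrm{Re}\sum_{j\ge2}c_j(z^1)z^j,\qquad c_j=O\big((1+|z^1|)^{\beta-1}\big).$$
A semipositive matrix with a zero diagonal entry has a zero row, so $U_{j\ov1}=0$ for $j\ge2$. The $c_j$ are thus entire functions of sublinear growth, hence constant. Finally $U_{1\ov1}=\Delta_0U\ge0$.

(b) Since $U$ is subharmonic, $T_1U-U\ge0$. Let $s$ be its supremum, and let $z_\ve$ maximize $T_1U-U-\ve|z|^2$. By hypothesis, the least eigenvalue of $P_0(\de\db T_1U)(z_\ve)$ is at most $\ve$. Along a sequence $\ve\to0$, the functions $U(z_\ve+\cdot)$ converge locally uniformly to a bounded function $V$. We have $(T_1V-V)(0)=s$, and $P_0(\de\db T_1V)(0)$ has a null vector. After a unitary rotation, (a) shows that $V$ is a bounded subharmonic function of $z^1$, hence constant. So $s=0$. Then $U=T_mU$ for all positive integers $m$, and $|\nabla T_mU|=O(m^{-1/2})$.
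\end{proof}

Fix finitely many coordinate balls $B_8$, with the coordinates extending past the closure, such that the concentric balls $B_1$ cover $M$. If $P(X)\ge0$ then $|X|\le C\tr X$. We take the charts so small, and $g$ so close to a multiple of the Euclidean metric on each of them, that this remains true for the Euclidean trace. Let $\eta\geq 0$ be a cutoff function supported in $B_4$ and equal to $1$ on $B_3$. Put
$$H=1+\|u\|_{C^\beta(M)},\qquad w=\eta u,\qquad E=(1+|du|)\,\mathbf{1}_{B_4}.$$
For each chart we regard $w$ and $E$ as functions on $\mathbb{C}^n$. Taking $X=P^{-1}(\tg)$ gives $|\de\db u|\le C(\Delta_0u+C+C|du|)$ on $B_8$, and hence
\begin{equation}\label{cone}
|\de\db w|\le C(\Delta_0w+CE)\quad\text{on }\mathbb{C}^n.
\end{equation}

\begin{lemma}\label{heat}
For $0<t\le1$,
$$T_tE\le CHt^{(\beta'-1)/2},\qquad T_t|\de\db w|\le CHt^{\beta/2-1}.$$
Moreover $H\le C(1+m)$, where $m$ is the supremum of $t^{-\beta/2}(T_tw-w)(x)$ over all charts, all $x\in B_2$ and all $0<t\le1$.
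\end{lemma}

\begin{proof}
The mean of $E$ on any ball of radius $\rho\le1$ is at most $CH\rho^{\beta'-1}$. This is trivial if $\beta>1$. If $\beta<1$, it is Caccioppoli's inequality: multiply $\Delta_0u\ge-C(1+|du|)$ by $\chi^2(u-\inf u)$, where the cutoff $\chi$ and the infimum refer to the doubled ball, and integrate by parts. The first estimate follows. The second follows from the first, \eqref{cone} and $|\nabla^2T_tw|\le CHt^{\beta/2-1}$.

By \eqref{cone} we also have $T_tw-w=\int_0^tT_s\Delta_0w\,ds\ge-CHt^{(\beta'+1)/2}$. So for $t\le t_0\le1$,
$$|T_tw-w|\le m't^{\beta/2}\ \text{ on }B_2,\qquad\text{where }m'=1+m+CHt_0^{(\beta'+1-\beta)/2}.$$
Since $T_{2t}w-T_tw=T_t(T_tw-w)$ and $|w|\le C$, it follows that
$$|\nabla^j(T_{2t}w-T_tw)|\le Cm't^{(\beta-j)/2}\ \text{ on }B_{3/2},\qquad j=0,1,2.$$
Sum over $t=2^{-k}t_0$. To compare values at two points $x,y$, split the sum at $\sqrt t=|x-y|$. As $\beta\ne1$, this gives $\|w-T_{2t_0}w\|_{C^\beta(B_{3/2})}\le Cm'$. Hence $H\le Cm'+C/t_0$, and we conclude by fixing $t_0$ small.
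\end{proof}

Suppose now that Theorem \ref{holder} is false. Then there is a sequence of functions $u$ satisfying its hypotheses with $H\to\infty$. We omit the index, pass to subsequences freely, and make all assertions for sufficiently late terms. Two constants $A\ge1$ and $0<\delta\le1$ will be fixed at the end, independently of the sequence. \emph{The constants $C,c$ do not depend on $A,\delta$, while $C_*,c_*$ and the rates in $o(\cdot)$ may.}

\bigskip
\noindent
{\bf The test function.} \ In each chart, for $x\in\ov B_2$ and $S\in GL(n,\mathbb{C})$, define
$$W(x,S)=\int w(x+z)\,d\gamma_S(z)-w(x),\qquad N(x,S)=|S|_x^\beta\left(\frac{|S|_x^n}{|\det S|_x}\right)^{2\delta}.$$
Here $S$ is viewed as a map $\mathbb{C}^n\to T_x^{1,0}M$, and its Hilbert-Schmidt norm and determinant are measured with $g(x)$. Thus $N\ge|S|_x^\beta$. Let
$$Q(x,S)=\frac{W(x,S)}{N(x,S)}\exp\big(\psi(u(x))+\zeta(x)-\varrho(x)\big),$$
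where $\psi(t)=e^{-At}$ and $\varrho(x)=|x|^2$. On the range of $u$,
\begin{equation}\label{psi}
A\le-\psi'\le Ae^{AC_0},\qquad\psi''=A|\psi'|.
\end{equation}

By Lemma \ref{heat}, the supremum of $Q$ over all charts is at least $c_*H$. Linear functions have mean zero, so $|W|\le CH|S|^\beta$ and $Q\le C_*H(|\det S|/|S|^n)^{2\delta}$. For each fixed $u$, we also have $Q\to0$ as $|S|\to0$ or $|S|\to\infty$, since $w$ is smooth and bounded. Hence the supremum is attained, in some chart, at a point $(x,S)$. From now on $W$ without arguments is the value there, and we put $r=|S|_x$ and $\Lambda=W/r^2$. The bounds above give
\begin{equation}\label{size}
c_*Hr^\beta\le W\le CHr^\beta,\qquad|\det S|\ge c_*r^n.
\end{equation}
Since $W\le C$, we have $r\to0$ and $\Lambda\to\infty$.

The point $x$ stays away from $\de B_2$. Indeed, it corresponds to a point $\hat x\in B_1$ of some chart. If $\Psi$ is the transition map and $\hat w$ is the function $w$ of that chart, then
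$$|w(x+z)-\hat w(\hat x+\Psi'(x)z)|\le CH|z|^{2\beta'}\quad\text{for all }z.$$
As $2\beta'>\beta$, replacing $(x,S)$ by $(\hat x,\Psi'(x)S)$ multiplies $W$ by $1+o(1)$, and it does not change $N$. By maximality $|x|^2\le1+o(1)$.

Now make a complex affine change of coordinates, bounded with bounded inverse, so that
$$x=0,\qquad g_{i\ov j}(0)=\delta_{ij},\qquad\tg_{i\ov j}(0)=\mu_i\delta_{ij},\qquad\mu_1\le\dots\le\mu_n.$$
This preserves the form of $W$ and $N$, and $\varrho$ still has bounded derivatives. Let $e_i=\de/\de z^i$ and $\sigma_j=P(\alpha)_{j\ov j}(0)$. Our goal is to prove
\begin{equation}\label{goal}
\mu_1\ge c_*W(1+\sigma_1),\qquad\mu_j\ge c_*W(r^{-2}+\sigma_j)\quad\text{for }j\ge2.
\end{equation}
Given this, Lemma \ref{algebra} yields $f(0)=\prod_j\mu_j\ge c_*(Wr^{-\beta})^n(1+f(0))$. Then $H\le C_*$ by \eqref{size}, which is the desired contradiction.

\bigskip
\noindent
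{\bf The blow-up limit.} \ Write $\av{\varphi}=\int\varphi\,d\gamma_S$. By \eqref{size}, for $0\le k\le3$ the measure $|z|^k\gamma_S$ is bounded by $C_*r^k$ times the heat kernel at time $Cr^2$. So Lemma \ref{heat} gives
\begin{equation}\label{moments}
\av{|z|^kE}=o(\Lambda r^k),\qquad\av{|z|^k|\de\db w|}\le C_*\Lambda r^k.
\end{equation}
We also have
\begin{equation}\label{small}
r\av{E}\le C_*W^{\beta'/\beta},\qquad|w(rz)-w(ry)|\le C_*W^{\beta'/\beta}|z-y|^{\beta'}.
\end{equation}
For $\beta<1$ this follows from Lemma \ref{heat} and \eqref{size}. For $\beta>1$ use the interpolation inequality $\sup|du|\le CH^{1/\beta}$.

Let $\ell$ be the Taylor polynomial of $w$ at $0$ of degree $\lfloor\beta\rfloor$. The functions $(w-\ell)(rz)/W$ have bounded $C^\beta$ seminorms and are bounded by $C_*|z|^\beta$. We may assume that they converge locally uniformly to a function $U$, and that $S/r\to S_\infty\in GL(n,\mathbb{C})$. Then
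\begin{equation}\label{limit}
\int U\,d\gamma_{S_\infty}-U(0)=1,\qquad P_0(\de\db U)\ge0.
\end{equation}
The inequality holds because, by \eqref{moments}, $P_0(\de\db U)$ is the distributional limit of $\tg(rz)/\Lambda$. For a fixed homogeneous polynomial $\pi$ of degree $k$ in $z,\ov z$, integration by parts and dominated convergence give
\begin{equation}\label{weak}
\Lambda^{-1}r^{-k}\av{\pi\,w_{i\ov j}}\longrightarrow\int\pi\,U_{i\ov j}\,d\gamma_{S_\infty}.
\end{equation}

We claim that $W\to0$. Otherwise we may assume that $W$ has a positive limit. By \eqref{small}, the functions $w(rz)$ then subconverge to a bounded, uniformly continuous function $V$. By \eqref{limit}, $V$ is not constant and $P_0(\de\db V)\ge0$. Lemma \ref{entire}(b) provides $\varphi\in C^2$ and a small ball on whose closure $P_0(\de\db\varphi)>0$, such that $V-\varphi$ is minimal at the center. We can make the minimum strict. For a small fixed $\ve>0$, the function $w(rz)-\varphi(z)-\ve\zeta(rz)$ then has a local minimum in this ball. At the corresponding point of $M$ we get $\tg\ge c'r^{-2}g+\ve P(\alpha)$, with $c'>0$ fixed along the sequence. Lemma \ref{algebra}, in a frame diagonalizing $\alpha$, gives $f\ge c''(1+f)r^{-n\beta}$ there. This is impossible as $r\to0$, and the claim is proved.

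By \eqref{small} we now have $r\av{E}\to0$, and $u(rz)-u(0)\to0$ locally uniformly. Passing to the limit in $Q(rz,r\sqrt tI)\le Q(0,S)$, and using $0\le\zeta\le1$, we obtain
$$0\le T_tU-U\le Ct^{\beta/2}\quad\text{on }\mathbb{C}^n,\ \text{ for all }t>0.$$
The weight $\psi$ has dropped out, so this constant is indeed independent of $A$ and $\delta$. It follows that $|\nabla^2(T_{2t}U-T_tU)|\le Ct^{\beta/2-1}$. Since $U$ grows subquadratically, $\nabla^2T_tU\to0$ pointwise as $t\to\infty$. Summing over dyadic times gives
\begin{equation}\label{real}
|\nabla^2T_tU|\le Ct^{\beta/2-1}.
\end{equation}

\bigskip
\noindent
{\bf The maximum principle.} \ For an index $i$ and a complex matrix $R$, restrict $\log Q$ to the complex line
$$\tau\mapsto(\tau e_i,\ S+\tau RS).$$
Along this line, at $\tau=0$,
$$\de_\tau\de_{\ov\tau}W=\av{\de\db w(X,\ov X)}-u_{i\ov i},\qquad\text{where }X(z)=e_i+Rz.$$
Here and below, derivatives of $u$ and $\zeta$ are evaluated at $0$, and those of $\psi$ at $u(0)$. The first derivative test gives
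\begin{equation}\label{first}
\de_\tau\log W=\de_\tau(\log N+\varrho)-\psi'u_i-\zeta_i.
\end{equation}
The second derivative test and Lemma \ref{aux} give
\begin{equation}\label{second}
\begin{split}
\av{\de\db w(X,\ov X)}\le(1-W\psi')u_{i\ov i}+W\Big(&|\de_\tau\log W|^2+\de_\tau\de_{\ov\tau}\log N+C\\
&-\psi''|u_i|^2-5|\zeta_i|^2-\alpha_{i\ov i}\Big).
\end{split}
\end{equation}
Note that $1\le1-W\psi'\le1+o(1)$.

First take $R=0$. Then $\de_\tau W=\av{w_i}-u_i$, and \eqref{first} implies
\begin{equation}\label{ui}
|u_i|\le C\av{E}+W|\zeta_i|.
\end{equation}
Hence $|\de_\tau\log W|^2\le4|\zeta_i|^2+o(r^{-2})$. Fix $j$, sum \eqref{second} over $i\ne j$, and use \eqref{normal} with $\nu=e_j$. The term $du(Y_{e_j})$ involves only the $u_i$ with $i\ne j$. By \eqref{ui} and \eqref{moments}, the remaining terms $W|\zeta_i|^2$ absorb it up to an error $o(\Lambda)$. We obtain
\begin{equation}\label{crude}
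2\mu_j\ge\frac1{n-1}\sum_{i\ne j}\av{w_{i\ov i}}+W\sigma_j-o(\Lambda),\qquad j=1,\dots,n.
\end{equation}
After passing to a subsequence, one of two cases occurs.

\bigskip
\noindent
{\bf Case 1: $\mu_1\ge c_*\Lambda$.} \ By \eqref{limit} and \eqref{weak}, the sum in \eqref{crude} is at least $-o(\Lambda)$. Since $\mu_j\ge\mu_1$, we get $\mu_j\ge c_*(\Lambda+W\sigma_j)$ for every $j$, and \eqref{goal} follows.

\bigskip
\noindent
{\bf Case 2: $\mu_1=o(\Lambda)$.} \ Taking $j=1$ in \eqref{crude} gives $\int\Delta'U\,d\gamma_{S_\infty}=0$. By Lemma \ref{entire}(a), $U$ is a subharmonic function of $z^1$ plus a linear function. By \eqref{limit}, $U_{1\ov1}$ is not zero. Thus \eqref{weak} gives $\av{w_{1\ov1}}\ge c_*\Lambda$ and $\av{w_{i\ov i}}=o(\Lambda)$ for $i\ge2$, and \eqref{crude} proves \eqref{goal} for $j\ge2$. It remains to bound $\mu_1$, for which the error in \eqref{crude} is too large.

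We first show that $S$ is concentrated in its first row $S^1$. Put $s=|S^1|^2/|S|^2$, with limit $s_\infty$. The matrix $S_\infty$ maximizes
$$S'\mapsto\frac{\int U\,d\gamma_{S'}-U(0)}{N(0,S')},$$
and the numerator depends only on the first row of $S'$. Multiplying the other rows of $S_\infty$ by $e^t$ and differentiating at $t=0$, we find $(\beta+2n\delta)(1-s_\infty)=2(n-1)\delta$. Consequently
\begin{equation}\label{row}
1-s\le C\delta,\qquad\kappa:=(\beta/2+n\delta)s-\delta\longrightarrow\beta/2.
\end{equation}
We require $\delta$ to be so small that $s_\infty\ge1/2$.

For $i\ge2$ we now use \eqref{first} and \eqref{second} with $X_i(z)=e_i+R_iz$, where
\begin{equation}\label{Ri}
R_iz=-\sum_{k,l}\de_kg_{i\ov l}(0)\,z^ke_l+a_iz^1e_1
\end{equation}
and $a_i\in\mathbb{C}$ is to be chosen. We have
$$\log N=(\beta/2+n\delta)\log|S|_x^2-\delta\log|\det S|^2-\delta\log\det(g_{k\ov l}(x)),$$
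and the middle term is pluriharmonic. The function $(x,B)\mapsto\log|BS|_x^2$ has first and second derivatives bounded by $C$ at $(0,I)$. Its complex Hessian along our line is therefore a quadratic polynomial in $a_i,\ov{a_i}$ with bounded coefficients. The coefficient of $|a_i|^2$ is $\de_\tau\de_{\ov\tau}\log(|1+\tau|^2s+1-s)|_{\tau=0}=s(1-s)$. Using \eqref{row} we get
\begin{equation}\label{dN}
\de_\tau(\log N+\varrho)=\theta_i+\kappa a_i,\qquad\de_\tau\de_{\ov\tau}\log N\le C(1+|a_i|+\delta|a_i|^2),
\end{equation}
where $\theta_i$ is independent of $a_i$ and $|\theta_i|\le C$.

If $|\psi'u_i|\le|\zeta_i|$, put $a_i=-\theta_i/\kappa$. Otherwise put $a_i=(\psi'u_i-\theta_i)/\kappa$, and note that \eqref{ui} then gives $|u_i|\le C\av{E}=o(r^{-1})$. Write $a=1+\sum_{i\ge2}|a_i|$ and $|\de'u|^2=\sum_{i\ge2}|u_i|^2$. With either choice, \eqref{first} shows that
\begin{equation}\label{ai}
|\de_\tau\log W|\le2|\zeta_i|,\qquad a\le C(1+|\psi'||\de'u|),\qquad ar\to0.
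\end{equation}

Let $Y$ be the vector $Y_{e_1}$ at $0$, extended as a constant vector field. Differentiate $\log Q$ in the direction $Y$ with $S$ fixed. Since $Y$ is tangent to $e_1^\perp$,
\begin{equation}\label{drift}
\av{dw(Y)}\le(1-W\psi')du(Y)+CW\Big(1+\sum_{i\ge2}|\zeta_i|\Big).
\end{equation}
Define a function on $\mathbb{C}^n$ by
$$J=h_{1\ov1}(0)+\frac1{n-1}\sum_{i\ge2}\de\db w(X_i,\ov{X_i})+dw(Y).$$
Combine \eqref{second}, \eqref{dN}, \eqref{ai} and \eqref{drift} with \eqref{normal}. The remaining terms $-|\zeta_i|^2$ absorb the last sum in \eqref{drift}, and we obtain
\begin{equation}\label{upper}
\av{J}\le(1-W\psi')\mu_1+W\Big(\psi'h_{1\ov1}(0)-\frac{\psi''|\de'u|^2}{n-1}-\sigma_1+Ca+C\delta a^2\Big).
\end{equation}

We claim, on the other hand, that
\begin{equation}\label{lower}
\av{J}\ge-CaW-o(a^2W).
\end{equation}
Where $a|z|\le c$ we have $w=u$, and $X_2(z),\dots,X_n(z)$ span a hyperplane $\nu(z)^\perp$. The Gram matrix $g(X_i,\ov{X_l})$ equals the identity at $0$. Its linear part is
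$$\sum_k\big(\de_kg_{i\ov l}(0)z^k+\de_{\ov k}g_{i\ov l}(0)\ov{z^k}\big)+(R_iz)^l+\ov{(R_lz)^i},\qquad i,l\ge2,$$
which vanishes by \eqref{Ri}, \emph{whatever the values of the $a_i$}. Expanding the inverse of the Gram matrix, and the other terms of \eqref{normal}, we get
\begin{align*}
\tr(\de\db w|_{\nu^\perp})&=\sum_{i\ge2}\de\db w(X_i,\ov{X_i})+\sum_{i,l\ge2}\pi_{il}\,w_{i\ov l}+O(a^3|z|^3|\de\db w|),\\
h(\nu,\ov\nu)&=h_{1\ov1}(0)+\lambda(z)+O(a^2|z|^2),\\
Y_\nu&=Y+Y'(z)+O(a^2|z|^2).
\end{align*}
The $\pi_{il}$ are homogeneous quadratic polynomials in $z,\ov z$ with coefficients bounded by $Ca^2$. The maps $\lambda$ and $Y'$ are real-linear with norm at most $Ca$. Since $\tg(\nu,\ov\nu)>0$,
\begin{equation}\label{point}
\begin{split}
J\ge{}&-\lambda-dw(Y')-\frac1{n-1}\sum_{i,l\ge2}\pi_{il}\,w_{i\ov l}\\
&-Ca^2|z|^2(1+|dw|)-Ca^3|z|^3|\de\db w|.
\end{split}
\end{equation}
After increasing $C$, this also holds where $a|z|\ge c$, because there the last two terms dominate all the others.

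Now average \eqref{point}. We have $\av{\lambda}=0$. Since $U_{i\ov l}=0$ for $i,l\ge2$, \eqref{weak} gives $\av{\pi_{il}w_{i\ov l}}=o(a^2W)$. The second line contributes $o(a^2W)$, by \eqref{moments} and $ar\to0$. For the remaining term, let $y^1,\dots,y^{2n}$ be the real coordinates, and let $(\Sigma^{jl})$ be the covariance matrix of $\gamma_{S_\infty}$, whose entries are bounded by $1$. Gaussian integration by parts gives
$$\frac1W\av{y^j\frac{\de w}{\de y^k}}\longrightarrow\sum_l\Sigma^{jl}\int\frac{\de^2U}{\de y^l\de y^k}\,d\gamma_{S_\infty}=\sum_l\Sigma^{jl}\frac{\de^2T_{s_\infty}U}{\de y^l\de y^k}(0).$$
The equality holds because $\nabla^2U$ depends only on $z^1$, which under $\gamma_{S_\infty}$ is a complex Gaussian of variance $s_\infty$. By \eqref{real}, the limit is bounded by $C$. Hence $|\av{dw(Y')}|\le CaW$, and \eqref{lower} is proved.

From \eqref{upper}, \eqref{lower} and \eqref{psi},
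$$\frac{2\mu_1}{W}\ge\sigma_1+c|\psi'|+\frac{A|\psi'|}{n-1}|\de'u|^2-Ca-C\delta a^2.$$
By \eqref{ai} and Young's inequality,
$$Ca+C\delta a^2\le C_1+\frac c2|\psi'|+C_1(1+\delta|\psi'|)|\psi'||\de'u|^2,$$
with $C_1$ independent of $A$ and $\delta$. Choose $A$ with $A\ge2(n-1)C_1$ and $cA/2\ge C_1+1$. Then choose $\delta$ so small that, in addition, $\delta Ae^{AC_0}\le1$. We obtain $2\mu_1\ge W(1+\sigma_1)$. This establishes \eqref{goal} and completes the proof of Theorem \ref{holder}. \qed

\section{Proofs of Theorem \ref{main} and its Corollary}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Choose smooth functions $f_j>0$ which are bounded in $L^p$ and converge to $f$ in $L^1$. Let $(u_j,b_j)$ be the corresponding smooth solutions from \cite{TW3} or \cite{STW}. With $L$ as in the proof of Theorem \ref{linfty}, the arithmetic-geometric mean inequality, integration by parts and \eqref{l1} give
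$$ne^{b_j/n}\int_Mf_j^{1/n}\omega^n\le\int_M(\tr h+Lu_j)\,\omega^n\le C.$$
So $b_j$ is bounded above. Next, take $\zeta$ from Lemma \ref{aux} for $G=1+f_j$. At a minimum of $u_j-\zeta$ we have $e^{b_j}f_j\ge c(1+f_j)$, so $b_j$ is bounded below. By Theorem \ref{holder} and the Arzel\`a-Ascoli theorem, a subsequence of $(u_j,b_j)$ converges to a weak solution. The regularity of any weak solution follows by applying Theorem \ref{holder} to its approximating sequence.

Suppose that $(u,b)$ and $(v,b')$ are weak solutions with $b<b'$, with approximating sequences $u_j$ and $v_j$. Define $0<\tau<1$ by $(1-\tau)^ne^{b'}=e^b$, and fix $1<s<p$. Then
$$d_j=D(u_j)-(1-\tau)^nD(v_j)\to0\quad\text{in }L^s.$$
Put $\ve_j=\|d_j\|_{L^s}+1/j$. The functions $G_j=(1+d_j^2/\ve_j^2)^{1/2}$ are smooth and bounded in $L^s$. Let $\zeta_j,\alpha_j$ be given by Lemma \ref{aux}. At a minimum of $u_j-(1-\tau)v_j-\tau\zeta_j$,
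$$\tg[u_j]\ge(1-\tau)\tg[v_j]+\tau P(\alpha_j).$$
Taking determinants gives $c\tau^nG_j\le d_j\le\ve_jG_j$ there, which is false for large $j$. So $b$ is unique.

Finally, let $(u,b)$ be a weak solution. Suppose that on some open set $v$ is smooth, with $\tg[v]>0$ and $D(v)=e^bf$. There the operator $L_v\varphi=\tr_{\tg[v]}(\tg[\varphi]-h)$ is elliptic with smooth coefficients and no zero order term. We have $L_v(u_j-v)\ge n(D(u_j)/D(v))^{1/n}-n$, and in the limit
\begin{equation}\label{sub}
L_v(u-v)\ge0\quad\text{in the sense of distributions.}
\end{equation}
If $f$ is smooth and positive, we take $v$ to be the smooth solution on $M$, and the strong maximum principle gives $u=v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\omega_u^{n-1}=\Phi_u$, then $D(u)=(\omega_u^n/\omega^n)^{n-1}$. The equation is therefore \eqref{ma} with $f=\varphi^{n-1}$, $p=s/(n-1)$ and $b=(n-1)b'$, and Theorem \ref{main} applies. In case (II), $\Phi_v-\omega_0^{n-1}$ is $\de\db$-closed for every smooth $v$ \cite[Section 1]{TW3}. So $\Phi_u$ is a weak limit of positive $\de\db$-closed forms.
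\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{examples}

We ignore the normalization $\sup_Mu=0$. If $u$ is smooth and $\tg[u]\ge0$, then $(1-\tau)u$ is admissible for $0<\tau<1$ and converges smoothly to $u$ as $\tau\to0$. It is therefore enough to check semipositivity.

For (i) and (ii), let $(M,\omega)$ be a flat torus containing the closed Euclidean unit ball, and let $\omega_0=\omega$. Then $\tg[u]=P(g+\de\db u)$. Fix a smooth convex nondecreasing function $\chi$, constant near $0$, with $\chi(t)=t$ for $t\ge1/4$. Fix a cutoff $\eta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. To a function $w$ on $B_1$ we associate
\begin{equation}\label{glue}
u=\chi(|z|^2)-|z|^2+\ve\eta w,
\end{equation}
extended by zero. If $P(\de\db w)\ge0$ and $\ve\|w\|_{C^2(B_1\setminus B_{1/2})}$ is small, then $\tg[u]\ge0$. On a fixed neighborhood of $0$ we have $\tg[u]=\ve P(\de\db w)$.

We will take $w$ to be a multiple of $\rho^\kappa$, where $0<\kappa<2$ and $\rho^2=|z^1|^2+v(z')$ with $v>0$. Anisotropic examples of this kind are familiar for the real and complex Monge-Amp\`ere equations \cite{Wa,Pl}. By the Cauchy-Schwarz inequality, $\rho^{-2}\de\rho^2\otimes\db\rho^2\le\de\db\rho^2-v\,\de\db\log v$, and so
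\begin{equation}\label{hess}
\frac\kappa2\de\db\rho^2+\Big(1-\frac\kappa2\Big)v\,\de\db\log v\ \le\ \frac2\kappa\rho^{2-\kappa}\de\db\rho^\kappa\ \le\ \de\db\rho^2.
\end{equation}
If $P(\de\db\rho^\kappa)\ge0$ and $\|v\|_{C^2}\le C$, then Hadamard's inequality gives
\begin{equation}\label{had}
\det P(\de\db\rho^\kappa)\le C\rho^{n(\kappa-2)}\Delta'v.
\end{equation}

\bigskip
\noindent
{\bf Proof of (i).} \ Choose $\beta_p<\kappa<\beta$, and an integer $k\ge1$ with
\begin{equation}\label{kappa}
\kappa>2-\frac2n-\frac2{np}+\frac2{nk}\Big(1-\frac{n-1}p\Big).
\end{equation}
We can take $k=1$ if $p\le n-1$, and $k$ large otherwise. For $0\le t\le1$, let $\rho_t^2=|z^1|^2+|z'|^{2k}+t$, and let $u_t$ be given by \eqref{glue} with $w=\rho_t^\kappa$ and a small fixed $\ve$. The function $\log(|z'|^{2k}+t)$ is plurisubharmonic, so $\tg[u_t]\ge0$ by \eqref{hess}. By \eqref{had}, near the origin
$$D(u_t)\le C\rho_0^{\,n(\kappa-2)+2-2/k}.$$
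The volume of $\{\rho_0<s\}$ is a constant times $s^{2+2(n-1)/k}$, so \eqref{kappa} puts the right side in $L^p$. By dominated convergence, $(u_0,0)$ is a weak solution for the density $f=D(u_0)\in L^p$. On $\{z'=0\}$ near the origin, $u_0$ is $\ve|z^1|^\kappa$ plus a smooth function, so $u_0\notin C^\beta$.

Let $u$ be another weak solution. By Theorem \ref{main} its constant is also $0$. Outside $\Sigma=\{z'=0\}\cap\ov B_{1/2}$, the function $u_0$ is smooth and $\tg[u_0]>0$ by \eqref{hess}. So $L_{u_0}(u-u_0)\ge0$ there, by \eqref{sub}. Also $L_{u_0}\log|z'|\ge0$. Apply the maximum principle to $u-u_0+\tau\log|z'|$ on $B_1\setminus\{z'=0\}$ and let $\tau\to0^+$. We find that $u-u_0$ attains its maximum over $M$ outside $\Sigma$. By the strong maximum principle it is constant.

\bigskip
\noindent
{\bf Proof of (ii).} \ Let $\beta=\beta_{n-1}=2-\frac2{n-1}$ and $\kappa=\beta/2$. On $\mathbb{C}^{n-1}$, fix a cutoff $0\le\eta_1\le1$ supported in $\{|y|<2\}$ and equal to $1$ for $|y|\le1$. For $1\le T\ll N$ put
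$$\vartheta=2\log(1+|y|^2)+\vartheta_1,\qquad\vartheta_1=-\frac{T\eta_1}{N}\sum_{j=1}^N\frac1{1+4^j|y|^2}.$$
Since $n-1\ge2$, each function $-(1+4^j|y|^2)^{-1}$ is subharmonic. We have $-T\le\vartheta_1\le0$, $\vartheta(0)=-T$, and
$$|\nabla^i\vartheta_1|\le C\frac TN(|y|+2^{-N})^{-i},\qquad i=1,2.$$
So $\vartheta$ is subharmonic for large $N$. For fixed $T$, the function $\vartheta_1$ tends to zero almost everywhere as $N\to\infty$, and $|\nabla^2\vartheta_1|+|\nabla\vartheta_1|^2$ tends to zero in $L^{n-1}$. Put $m=n(n-1)(\beta-\kappa)/2>0$. We can then choose $N=N(T)$ so that
$$I:=\int_{\mathbb{C}^{n-1}}e^{-m\vartheta}\big(\Delta'\vartheta+|\de\vartheta|^2\big)^{n-1}\le C,$$
with $C$ independent of $T$.

For $r$ small depending on $T$, let $v(z')=r^2e^{\vartheta(z'/\sqrt r)}$ and $w=r^{\beta-\kappa}\rho^\kappa$. For $|z'|\ge2\sqrt r$ we have $v=(r+|z'|^2)^2$, and the left side of \eqref{hess} is positive. For $|z'|\le2\sqrt r$ it is block diagonal, with first entry $\kappa/2$ and a second block of size $O(r)$ and nonnegative trace. Hence $P(\de\db w)\ge0$ for small $r$, and $\|v\|_{C^2(|z'|\le1)}\le C$. Define $u$ by \eqref{glue}. Integrating the $(n-1)$th power of \eqref{had} first in $z^1$, we get
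$$\int_MD(u)^{n-1}\le C+C\int_{\mathbb{C}^{n-1}}\Big(\frac{r^2}v\Big)^m\Big(\frac{\Delta'v}v\Big)^{n-1}=C+CI\le C.$$
On the other hand, put $d=re^{-T/2}$, so that $v(0)=d^2$. Then
$$w(d,0)+w(-d,0)-2w(0,0)=2(2^{\kappa/2}-1)\,e^{T(\beta-\kappa)/2}d^\beta.$$
Hence $\|u\|_{C^\beta}\to\infty$ as $T\to\infty$.

\bigskip
\noindent
{\bf Proof of (iii).} \ Use homogeneous coordinates $(Z',Z'')\in\mathbb{C}^2\times\mathbb{C}^{n-1}$. Put $t=\log(|Z''|^2/|Z'|^2)$, $\omega'=\ddbar\log|Z'|^2$ and $\omega''=\ddbar\log|Z''|^2$. Choose a Hermitian metric $\omega$ on $\mathbb{P}^n$ with
$$\omega=\sqrt{-1}\de t\wedge\db t+(n-2-t/4)^{-1}\omega'+\omega''\quad\text{on }\{|t|\le2\}.$$
The three summands define an orthogonal splitting with ranks $(n_1,n_2,n_3)=(1,1,n-2)$. Since $\ddbar t=\omega''-\omega'$, for a function $\phi(t)$ with derivative $y$ the eigenvalues of $(n-1)P(\de\db\phi)$ on this splitting are
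$$d_1=ty/4,\qquad d_2=y'+(n-2)y,\qquad d_3=y'+(t/4-1)y.$$
Take $y=e^{-1/(1-t^2)}$ for $|t|<1$ and $y=0$ otherwise. Then $\phi$ is a smooth nonconstant function on $\mathbb{P}^n$.

We construct smooth functions $m_i(t)$ near $[-1,1]$ such that
\begin{equation}\label{equal}
\prod_i(m_i+d_i)^{n_i}=\prod_im_i^{n_i},
\end{equation}
with all $m_i$ and $m_i+d_i$ positive, except that they vanish for $i=1$, $t=\pm1$. Near $t=\pm1$ we have $y=-(1-t^2)^2y'/(2t)$. Hence
$$R:=(1+d_2)(1+d_3)^{n-2}=1+y'R_1,$$
with $R_1$ smooth and $R_1(\pm1)=n-1$. There we take
$$m_1=\frac{(1-t^2)^2R}{8R_1},\qquad m_2=m_3=1,$$
which gives $(m_1+d_1)R=m_1$.

On $(-1,1)$, use the unknowns $\theta_i=\int_0^1(m_i+sd_i)^{-1}ds$. This is a smooth change of variables from $\{m_i>0,\ m_i+d_i>0\}$ onto $\{\theta_i>0\}$, and it turns \eqref{equal} into the linear equation $\sum_in_id_i\theta_i=0$. The $d_i$ take both signs at every point: $d_1<0<d_2$ for $t<0$, $d_3<0<d_2$ for $t=0$, and $d_3<0<d_1$ for $t>0$. So positive smooth solutions exist locally, and a partition of unity joins them to the solutions already chosen near $\pm1$.

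Let $\Gamma$ be the Hermitian tensor with eigenvalues $m_i/(n-1)$ near $\{|t|\le1\}$, extended to be positive definite elsewhere. Let $u_1$ be a smooth function equal to $t^2$ on $\{|t|\le2\}$. The kernel of $\Gamma$ is the first summand over $\{t=\pm1\}$, and $P(\de\db u_1)$ is positive on it, by the formula for $d_1$. By compactness, $h=\Gamma+\ve P(\de\db u_1)$ is a Hermitian metric for small $\ve>0$. Let $\omega_0$ be the metric which corresponds to this $h$, and put $u=-\ve u_1$. Then
$$\tg[u]=\Gamma\ge0,\qquad\tg[u+\phi]=\Gamma+P(\de\db\phi)\ge0.$$
By \eqref{equal}, both tensors have determinant $f=\det\Gamma$, which is smooth and vanishes only on $\{t=\pm1\}$. This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
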